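\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper,ignoreall]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newtheorem{conjecture}{Conjecture}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\trc}{\operatorname{tr}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title[Pairs of Quadratic Polynomials and Biprojective APN Functions]{On Pairs of Quadratic Polynomials with only Trivial Zeros and the Classification of Biprojective APN Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all choices of the coefficients, when
$F(x)=\tr(b_1x^{2^s+1}+b_2x^{2^{k+s}+1})+\delta\,\tr(a_1x^{2^t+1}+a_2x^{2^{k+t}+1})$
is APN on $\gf_{2^{2k}}$, provided that $0\le t<s$ and either $t=0$ or $k\ge 4s+2t+4$.
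Here $\tr$ is the trace to $\gf_{2^k}$ and $\delta\notin\gf_{2^k}$.
The five-term functions of Bracken, Tan and Tan belong to the case $t=0$.
We prove that, in this range, the only other APN functions of this form are those of the families of Zhou--Pott and Taniguchi and of the two families of G\"olo\u{g}lu, in their extended forms.
Complete answers were previously available for $t=0$ and for $t=s$.
\end{abstract}

\maketitle

\section{Introduction}
Let $K=\gf_{2^k}$ and $L=\gf_{2^{2k}}$ with $k\ge3$. For $x\in L$ put $\bar x=x^{2^k}$ and $\tr(x)=x+\bar x$, and fix $\delta\in L\setminus K$. The polynomial
$$P_c(y)=y^{2^s+1}+cy^{2^s}+\bar cy+1,\qquad c\in L,$$
is one of the projective polynomials whose zeros were studied in \cite{bluher04}. It also governs a well-known family of APN functions. A function $F:L\to L$ is \emph{almost perfect nonlinear} (APN) if $F(x+a)+F(x)=b$ has at most two solutions whenever $a\ne0$.

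\begin{result}\label{known}
The function
\begin{equation}\label{five}
x^{2^{s}+1}+x^{2^{k+s}+2^k}+cx^{2^{k+s}+1}+\bar c\,x^{2^k+2^s}+\delta x^{2^{k}+1}
\end{equation}
is APN on $L$ if and only if $\gcd(s,k)=1$ and $P_c$ has no zero $y$ with $y\bar y=1$. Such a $c$ exists whenever $\gcd(s,k)=1$.
\end{result}

The criterion is due to Budaghyan and Carlet \cite{BC} and Carlet \cite{carlet}. The main theorem of Bracken, Tan and Tan \cite{BTT} constructs $c$ when $k$ is even and $3\nmid k$. Bluher \cite{bluher13} proved existence for all $k$, and G\"olo\u{g}lu \cite{gol-hex} described and counted all suitable $c$. So nothing remains to be decided about \eqref{five} itself.

Here we free all the coefficients of \eqref{five} and allow its last term a degree of its own. That is, we consider
\begin{equation}\label{eight}
F(x)=\tr\big(b_1x^{2^s+1}+b_2x^{2^{k+s}+1}\big)+\delta\,\tr\big(a_1x^{2^t+1}+a_2x^{2^{k+t}+1}\big)
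\end{equation}
with $a_1,a_2,b_1,b_2\in L$. The function \eqref{five} is the case $t=0$, $(b_1,b_2)=(1,c)$, $a_1=0$, $\tr(a_2)=1$. In coordinates over $K$, the functions \eqref{eight} are exactly the \emph{biprojective} functions of G\"olo\u{g}lu \cite{gol-bi}. For $t>0$, APN examples were found by Zhou and Pott \cite{ZP}, Taniguchi \cite{tan}, G\"olo\u{g}lu \cite{gol-bi}, Zheng et al.\ \cite{zheng}, Calderini, Li and Villa \cite{CLV}, and G\"olo\u{g}lu and K\"olsch \cite{GK}; see also Calderini \cite{cal}. Apart from $t=0$, the only classification known to us concerns equal exponents. It is due to G\"olo\u{g}lu \cite{gol-qq}, following Chase and Lison\v{e}k \cite{CL} for $s=t=1$.

\begin{result}\label{equal}
If $0<s=t<k$ and $k>3$, then every APN function \eqref{eight} is equivalent to a Gold function.
\end{result}

We treat unequal exponents, say $t<s$. Theorem \ref{main} lists all APN functions \eqref{eight} when $t=0$ or $k\ge4s+2t+4$. The families in the list are known. What is new is that there are no others. Since $s$ and $t$ matter only up to sign modulo $k$, one may assume $s\le k/2$, and our range then contains asymptotically one sixth of all pairs $(s,t)$, and any fixed pair for all large $k$. We do not settle the remaining pairs. Some restriction is needed, because the family in \cite{GK}, whose exponents differ by $k/2$, is not in our list.

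We now fix the notation in which the theorem is stated. The form $v\wedge w=\tr(v\bar w)$ is a nondegenerate alternating form on the plane $L$ over $K$. Put
$$Av=\overline{a_1v^{2^t}+a_2\bar v^{2^t}},\qquad Bv=\overline{b_1v^{2^s}+b_2\bar v^{2^s}}.$$
These maps are semilinear: $A(\lambda v)=\lambda^{2^t}Av$ and $B(\lambda v)=\lambda^{2^s}Bv$ for $\lambda\in K$. Every such pair occurs, and
$$F(v)=v\wedge Bv+\delta\,(v\wedge Av).$$
We call $v\wedge Av$ and $v\wedge Bv$ the \emph{components} of $F$. Since $F$ is quadratic, it is APN if and only if the system
\begin{equation}\label{sys}
v\wedge Aw+w\wedge Av=0,\qquad v\wedge Bw+w\wedge Bv=0
\end{equation}
has in $L^2$ only the \emph{trivial} zeros, namely those with $v=0$, $w=0$ or $w=v$. A semilinear map is \emph{irreducible} if it has no eigenvector in $L$ (the eigenvalue $0$ included), that is, if its component has no zero $v\ne0$. For \eqref{five} we have $v\wedge Bv=v^{2^s+1}P_c(\bar v/v)$, so irreducibility is the condition on $P_c$ in Result \ref{known}.

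In Section 2 we find the pairs $A,B$ for which \eqref{sys} can have only trivial zeros. In Section 3 we decide which of these give APN functions.

We end this section with some remarks on the methods. Semilinear maps are used to describe APN functions in \cite{GK-tri,cal}. Excluding the APN property by means of an absolutely irreducible curve is a standard technique; see \cite{HM}, and \cite{BGS,quad} for Dillon's hexanomials and for quadratic polynomials in one variable. The translation into orbits of a monodromy group comes from the theory of exceptional polynomials \cite{FGS}. Our main tool is Lemma \ref{orbits}, which turns ramification at a single point, rational or not, into a global constraint. We use the Hasse--Weil bound and basic facts on function fields and local fields as in \cite{stich,serre}.

\section{A Pair of Quadratic Polynomials with only Trivial Zeros}
Throughout this section, $1\le t<s$, $k\ge4s+2t+4$, and $F$ is APN. We put $q=2^t$ and $r=2^s$. Neither $A$ nor $B$ is zero, because a single equation in \eqref{sys} has at least $2^k$ solutions $w$. Moreover, $A$ and $B$ have no common eigenvector $v\in L$, because every $w\in Kv$ would then solve \eqref{sys}.

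Choose a basis of $L$ over $K$. Then $Av$ and $Bv$ are obtained by raising the coordinates of $v$ to the power $q$ or $r$ and applying a matrix over $K$. The same formulas define $A$ and $B$ over any extension of $K$. Let $\Omega$ be an algebraic closure of $K(X)$, let $v=(X,1)$, and let $\cK\subset\Omega^2$ be the additive group of solutions $w$ of \eqref{sys}. The following will hold whenever we use $\cK$.

\begin{itemize}
\item[(H)] The group $\cK$ has $qr$ elements, all separable over $K(X)$. There is no nonzero vector in $\Kb^2$ at which both equations \eqref{sys} vanish identically in $w$.
\end{itemize}

The group $G={\rm Aut}(\Omega/\Kb(X))$ acts on $\cK$, and an \emph{orbit} is an orbit of $G$. A \emph{Frobenius element} is an automorphism $\Phi$ of $\Omega$ over $K(X)$ that acts on $\Kb$ as $c\mapsto c^{2^k}$. These elements form a coset of $G$, and they permute the orbits.

\begin{lemma}\label{weil}
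Under {\rm(H)}, no Frobenius element fixes an element of $\cK\setminus\{0,v\}$.
\end{lemma}

\begin{proof}
The equations \eqref{sys} define a subscheme $Z$ of $\mathbb P^3$, with homogeneous coordinates $(v:w)$. By (H), the solutions $w$ form a finite set for a generic first vector and have dimension at most one for every nonzero first vector. So $Z$ is a curve. It is a complete intersection of degrees $q+1$ and $r+1$, and hence
$$2h^1(\mathcal O_Z)=(q+1)(r+1)(q+r-2)+2\le \tfrac94qr^2,$$
where we used $2\le q\le r/2$.

Suppose that $\Phi$ fixes $w\in\cK\setminus\{0,v\}$. Then $K(X,w)$ has constant field $K$. It is therefore the function field of an absolutely irreducible curve $C\subset Z$ over $K$. The map $H^1(\mathcal O_Z)\to H^1(\mathcal O_C)$ is onto, so the genus $g$ of this field satisfies $2g\le\frac94qr^2$. Since $2^{k/2}\ge4qr^2$, the number of places of degree one is at least
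$$2^k+1-2g\,2^{k/2}>\tfrac7{16}2^k\ge 7q^2r^4.$$
The trivial zeros form three lines, none of which is $C$. Each lies in a plane not containing $C$, so at most $3(q+1)(r+1)$ places are centred on these lines. Any other place of degree one gives a nontrivial zero of \eqref{sys} in $L^2$, a contradiction.
\end{proof}

\begin{lemma}\label{orbits}
Assume {\rm(H)}, and let $\Phi$ be any Frobenius element.
\begin{enumerate}
\item[(i)] No orbit other than $\{0\}$ and $\{v\}$ meets its image under $\Phi$. In particular, every orbit has fewer than $qr/2$ elements.
\item[(ii)] Let $W\subset W_1$ be subgroups of $\cK$ with $v\in W_1$, such that the orbit of every $w\notin W_1$ contains $w+W$. Then $(\Phi+1)^{-1}(W)\subset W_1$.
\item[(iii)] If a subgroup $W_1$ satisfies $(\Phi+1)^{-1}(W_1)\subset W_1$ for all $\Phi$, then it is stable under $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Phi w=hw$ with $h\in G$, then the Frobenius element $h^{-1}\Phi$ fixes $w$, so $w\in\{0,v\}$. This gives the first claim of (i), and also (ii). Two subsets of $\cK\setminus\{0\}$ with at least $qr/2$ elements each must meet, which gives the second claim of (i).

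In (iii), the preimage of $W_1$ under an endomorphism of the finite group $\cK$ has at least $|W_1|$ elements, so it equals $W_1$. Hence $\Phi W_1=W_1$ for all $\Phi$. Every element of $G$ is a quotient of two Frobenius elements.
\end{proof}

We will find orbits by local computations. Multiplying $v$ by an element of $\Kb(X)^*$ multiplies $\cK$ by the same element and does not change the action of $G$. So we may replace $v$ by $v_0+\pi v_1$, where $v_0,v_1$ is any basis of $\Kb^2$ and $\Kb(\pi)=\Kb(X)$. We embed $\Omega$ in an algebraic closure of $\Kb((\pi))$, with valuation $\nu$ and $\nu(\pi)=1$. The Galois group of $\Kb((\pi))$ preserves valuations and residues, and it acts on $\cK$ through $G$. We call its orbits \emph{local}. The size of the local orbit of $w$ is the ramification index of $\Kb((\pi))(w)$. It is thus a multiple of the denominator of the valuation of any nonzero element of this field.

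The next lemma describes the most degenerate local system that we will meet. Put $e=s-t$ and $d=\gcd(s,t)$.

\begin{lemma}\label{local}
Suppose that $e$ divides $2t$. The group of solutions $(\xi,\eta)$ of
\begin{equation}\label{star}
\eta^q+\eta=\pi\xi^q+\pi^q\xi,\qquad \eta^r+\eta=\pi\xi^r+\pi^r\xi
\end{equation}
has subgroups $W\subset W_1$, of orders $r$ and $2^dr$, with the following properties.
\begin{enumerate}
\item[(i)] $W_1=W+\{(0,c):c\in\gf_{2^d}\}$. It is the set of all integral solutions, and it lies in $\Kb[[\pi]]^2$.
\item[(ii)] The local orbit of every solution $w\notin W_1$ is $w+W$.
\item[(iii)] $W$ contains $(c,c\pi)$ for all $c\in\gf_{2^d}$. For every $\zeta\in\gf_q$ it contains a solution congruent to $(\zeta\pi,0)$ modulo $\pi^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two curves \eqref{star} do not meet at infinity, and the Jacobian $\pi^q+\pi^r$ is nonzero. So there are $qr$ solutions, all separable. Write $E_q,E_r$ for the right-hand sides. If $\nu(\xi)<1$, then
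\begin{equation}\label{vals}
\nu(E_q)=1+q\nu(\xi),\qquad \nu(E_r)=1+r\nu(\xi).
\end{equation}

Suppose that $\nu(\xi)<-1/r$. The second equation gives $\nu(\eta)=1/r+\nu(\xi)<0$, and the first then gives $q/r=1$, which is false. So $\nu(\xi)\ge-1/r$ and $\nu(E_q)>0$. Hence $\eta$ is integral and its residue $\eta_0$ lies in $\gf_q$. Let $W$ be the subgroup on which $\eta_0=0$, and $W_1$ the subgroup on which $\eta_0\in\gf_{2^d}$.

We count $W$. On $W$ we have $\nu(E_q)=\nu(\eta)=\nu(E_r)$, so by \eqref{vals} either $\nu(\xi)=0$ or $\nu(\xi)\ge1$. In the first case, dividing \eqref{star} by $\pi$ shows that the residue $c$ of $\xi$ satisfies $c^q=c^r$, so $c\in\gf_{2^e}$. Conversely, $(c,c^q\pi)$ is a solution for every $c\in\gf_{2^e}$, because $c^{q^2}=c$ and $c^r=c^q$. After subtracting it we are in the second case. There we can write $\xi=\pi\zeta$ and $\eta=\pi^{q+1}\eta'$ with $\zeta,\eta'$ integral, and \eqref{star} becomes
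$$\eta'+\pi^{q^2-1}\eta'^{\,q}=\zeta^q+\zeta,\qquad \eta'+\pi^{(q+1)(r-1)}\eta'^{\,r}=\pi^{r-q}(\zeta^r+\zeta).$$
Modulo $\pi$ this system has the $q$ simple solutions $\eta'=0$, $\zeta\in\gf_q$. By Hensel's lemma each has a unique integral lift, and the lift lies in $\Kb[[\pi]]^2$. Thus $|W|=2^eq=r$ and $W\subset\Kb[[\pi]]^2$, and (iii) holds.

The pairs $(0,c)$ with $c\in\gf_{2^d}$ are solutions, so $W_1$ has the form stated in (i). If $w\notin W_1$, then $\eta_0^r\ne\eta_0$, so $\nu(E_r)=0$ and $\nu(\xi)=-1/r$. This completes (i). It also shows that the local orbit of $w$ has at least $r$ elements. That orbit lies in $w+W$, since $\eta_0$ is constant on it, and (ii) follows.
\end{proof}

\begin{theorem}\label{regular}
If $A$ and $B$ are invertible, then $A$ is irreducible and, for some $c\in K^*$, either $s=2t$ and $B=cA^2$, or $s=3t$ and $B=cA^3$.
\end{theorem}

\begin{proof}
As equations in $w$, \eqref{sys} defines plane curves of degrees $q$ and $r$. Their only points at infinity are $A^{-1}v$ and $B^{-1}v$, and their Jacobian is a nonzero constant times $Av\wedge Bv$. Since $q\ne r$, neither $A^{-1}v\wedge B^{-1}v$ nor $Av\wedge Bv$ is zero. So (H) holds, by B\'ezout's theorem.

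The map $S=A^{-1}B$ is $2^e$-semilinear and bijective on $\Kb^2$. By Lang's theorem it has a basis of fixed vectors, and its eigenlines are the $2^e+1$ lines defined over $\gf_{2^e}$ in such a basis. Given an eigenline, choose a fixed basis $n,n'$ with $n$ on this line. Put $v_0=An=Bn$ and $v_1=An'=Bn'$, and take $v=v_0+\pi v_1$ and $w=\xi n+\eta n'$. After division by $v_0\wedge v_1$, the system \eqref{sys} reads
\begin{equation}\label{loc}
\eta^q+\pi\xi^q=\alpha_1\xi+\alpha_2\eta,\qquad \eta^r+\pi\xi^r=\beta_1\xi+\beta_2\eta .
\end{equation}
Here $\alpha_1,\alpha_2,\beta_1,\beta_2\in\Kb[\pi]$ are $n\wedge Av$, $n'\wedge Av$, $n\wedge Bv$, $n'\wedge Bv$, each divided by $v_0\wedge v_1$.

\medskip
\emph{Step 1: $\alpha_1(0)=0$.} Suppose not, and put $\theta=\eta+\pi^{1/q}\xi$. The first equation of \eqref{loc} is equivalent to
$$\xi=(\theta^q+\alpha_2\theta)/(\alpha_1+\alpha_2\pi^{1/q}),$$
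where the denominator is a unit. The second equation becomes
$$(\pi+\pi^{r/q})\xi^r+\theta^r+\beta_1\xi+\beta_2\eta=0.$$
This is a polynomial in $\theta$ with integral coefficients, involving only $\theta^{qr},\theta^r,\theta^q,\theta$. The coefficient of $\theta^{qr}$ has valuation $1$, and that of $\theta^r$ is a unit. By the Newton polygon there is a root with $\nu(\theta)=-1/(r(q-1))$. For this root,
$$\nu(\pi^{1/q}\xi)=\frac1q+q\nu(\theta)=\nu(\theta)+\frac1q-\frac1r>\nu(\theta),$$
so $\nu(\eta)=\nu(\theta)$. The orbit of $w$ therefore has at least $r(q-1)\ge qr/2$ elements, contrary to Lemma \ref{orbits}(i).

\medskip
\emph{Step 2: $\beta_1(0)=0$.} Suppose not. By Step 1, $Av_0$ is a nonzero multiple of $n$, so $\alpha_2(0)\ne0$ and $\pi$ divides $\alpha_1$. Let $\varpi^{r-1}=\pi$ and $\xi=\xi'/\varpi$. Then \eqref{loc} becomes
$$\eta^q+\alpha_2\eta=\varpi^{r-1-q}\xi'^{\,q}+\varpi^{-1}\alpha_1\xi',\qquad \xi'^{\,r}+\beta_1\xi'=\varpi(\eta^r+\beta_2\eta).$$
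Both right-hand sides vanish modulo $\varpi$. So the reduced system has $qr$ simple solutions, and by Hensel's lemma their lifts to $\Kb[[\varpi]]^2$ make up all of $\cK$.

Let $W$ be the subgroup on which $\eta\equiv0$; it has order $r$. For $\zeta\in\gf_r^*$, the automorphism $\varpi\mapsto\zeta\varpi$ multiplies the residue of $\xi'$ by $\zeta^{-1}$ and fixes that of $\eta$. Hence $W\setminus\{0\}$ lies in a single orbit, which has at least $r-1\ge3$ elements. As $r^2>qr$, we have $W\cap\Phi W\ne\{0\}$. This contradicts Lemma \ref{orbits}(i).

\medskip
\emph{Step 3: a normal form.} By Steps 1 and 2, both $A^2n$ and $BAn$ are multiples of $n$ for every eigenvector $n$ of $S$. So $An$ is again an eigenvector of $S$, and $A$ induces a permutation of order at most two on the $2^e+1$ eigenlines of $S$. The number of its fixed lines is odd, and these are exactly the common eigenlines of $A$ and $B$ in $\Kb^2$. If there were only one, it would be defined over $K$, which was excluded at the start of this section. So there are at least three.

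Choose a basis of $\Kb^2$ in which three of them are spanned by $(1,0)$, $(0,1)$ and $(1,1)$. In this basis, $A$ and $B$ are scalar multiples of the maps that raise each coordinate to the power $q$ and $r$ respectively. The eigenlines of $S$ now form $\mathbb P^1(\gf_{2^e})$. Since $A^2$ fixes all of them, $e$ divides $2t$.

If $t$ divides $s$, it follows that $s=2t$ or $s=3t$, and that $B$ is a scalar multiple of $A^2$ or $A^3$ respectively. The scalar lies in $K$, because both maps are defined over $K$. An eigenvector of $A$ in $L$ would be one of $B$ as well, so $A$ is irreducible. It remains to exclude the case $d<t$.

\medskip
\emph{Step 4: a stable subgroup.} In the new basis take $v=(1,X)$ and $w=(w_1,w_2)$, renaming the variable. The system \eqref{sys} is
\begin{equation}\label{std}
w_2^q+w_2=Xw_1^q+X^qw_1,\qquad w_2^r+w_2=Xw_1^r+X^rw_1 .
\end{equation}
Let $\mathfrak s$ be the set of linear maps of trace zero that commute with $A$ and $B$, that is, the set of matrices of trace zero over $\gf_{2^d}$. Then $\cA=\{uv:u\in\mathfrak s\}$ is a subgroup of $\cK$.

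For $X_0\in\gf_{2^e}$, the substitution $X=X_0+\pi$, $w_1=\xi$, $w_2=\eta+X_0^q\xi$ turns \eqref{std} into \eqref{star}. The same system arises at $X=\infty$, after dividing $v$ by $X$ and exchanging the coordinates. So each point of $\mathbb P^1(\gf_{2^e})$, together with a choice of embedding of $\Omega$, gives subgroups $W\subset W_1$ of $\cK$ as in Lemma \ref{local}. The elements of $\cA$ are integral and include the pairs $(0,c)$, so always $W_1=W+\cA$. From now on, $W$ and $W_1$ refer to $X_0=0$ and a fixed embedding. By Lemma \ref{local}(iii), $W$ contains $\gf_{2^d}v$.

A Frobenius element $\Phi$ acts on $\cA\cong\mathfrak s$ as the Frobenius map of $K$ acts on linear maps. It preserves the scalars, and it fixes no nonzero class modulo the scalars. Indeed, such a class contains a unique nilpotent map $u\ne0$. If the class were fixed, then $u$ would be defined over $K$, and its kernel would be a common eigenline of $A$ and $B$ in $L$. Therefore
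$$\cA=(\Phi+1)\cA+\gf_{2^d}v,\qquad\text{and so}\qquad W_1=W+(\Phi+1)\cA.$$
If $(\Phi+1)w\in W_1$, we can thus find $w'\in\cA$ with $(\Phi+1)(w+w')\in W$. By Lemmas \ref{local}(ii) and \ref{orbits}(ii), $w+w'\in W_1$, and hence $w\in W_1$. By Lemma \ref{orbits}(iii), $W_1$ is stable under $G$.

\medskip
\emph{Step 5: the contradiction.} Let $W'\subset W_1'$ be the subgroups at any point of $\mathbb P^1(\gf_{2^e})$, for any embedding. Suppose that some $w\in W_1$ is not in $W_1'$. Then $w+W'\subset W_1$, so $W_1\supset W'+\cA=W_1'$. This is impossible, since $|W_1|=|W_1'|$. So the elements of $W_1$ are integral and unramified at all places over $\mathbb P^1(\gf_{2^e})$.

At a point $X_0\in\Kb\setminus\gf_{2^e}$, every solution of \eqref{std} is integral and unramified. To see the first claim, note that $w_2+X^{1/q}w_1$ and $w_2+X^{1/r}w_1$ are coordinates with unit determinant there, and that their $q$-th and $r$-th powers respectively are integral linear forms in $w$. The second claim follows from Hensel's lemma, as the Jacobian $X^q+X^r$ is a unit.

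The field $\Kb(X)$ has no nontrivial separable extension that is unramified everywhere. Hence the coordinates of each $w\in W_1$ lie in $\Kb(X)$. They have no finite poles and at most a simple pole at infinity, so they are polynomials of degree at most one. If $d<t$, choose $\zeta\in\gf_q\setminus\gf_{2^d}$. Lemma \ref{local}(iii) then shows that $(\zeta X,0)$ is a solution. The second equation of \eqref{std} gives $\zeta^r=\zeta$, which is false. So $d=t$, and the proof is complete.
\end{proof}

We turn to the case where $A$ or $B$ has rank one.

\begin{theorem}\label{singular}
If $A$ or $B$ is not invertible, then in suitable coordinates $(x,y)$ on $L$ over $K$ the two components of $F$ are
\begin{equation}\label{tform}
xy^{2^i}\qquad\text{and}\qquad \alpha x^{2^j+1}+\gamma xy^{2^j}+\varepsilon y^{2^j+1},
\end{equation}
where $\{i,j\}=\{s,t\}$, $\gcd(j,k)=1$, $\alpha\varepsilon\ne0$, and either $\gamma=0$ or $i=2j$.
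\end{theorem}

\begin{proof}
Let $2^i$ be the exponent of a map of rank one, and $2^j$ that of the other map. In this proof we write $q=2^i$ and $r=2^j$. This does not affect Lemmas \ref{weil} and \ref{orbits}, whose statements are symmetric in $q$ and $r$.

The component of rank one is $\ell(v)\ell'(v)^q$ for nonzero linear forms $\ell,\ell'$. If these were proportional, the corresponding equation in \eqref{sys} would vanish identically for $v$ in their kernel, and $F$ would not be APN. So we may write the components as $xy^q$ and $\alpha x^{r+1}+\beta x^ry+\gamma xy^r+\varepsilon y^{r+1}$.

For $v=(1,0)$, the solutions of \eqref{sys} are the $w=zv$ with $\alpha(z^r+z)=0$. For $v=(0,1)$, they are the $w=zv$ with $\varepsilon(z^r+z)=0$. Hence $\alpha\varepsilon\ne0$ and $\gcd(j,k)=1$. For $v=(X,1)$, the solutions are the $w=(Xz^q,z)$ with
\begin{equation}\label{Lam}
\Lambda(z)=X^r(\alpha X+\beta)z^{qr}+(\gamma X+\varepsilon)z^r+X(\alpha X^r+\gamma)z^q+(\beta X^r+\varepsilon)z=0.
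\end{equation}
So (H) holds, and we identify $\cK$ with the set of roots of $\Lambda$.

Suppose that $\beta\ne0$. The leading coefficient of $\Lambda$ has a simple zero at $X_0=\beta/\alpha\in K$. Not all coefficients vanish at $X_0$, since $F$ is APN. Let $m\in\{1,q,r\}$ be the largest exponent whose coefficient does not. The Newton polygon at $X_0$ gives a root of valuation $-1/(qr-m)$. Its orbit has at least $qr-m\ge qr/2$ elements, contrary to Lemma \ref{orbits}(i). So $\beta=0$.

Now let $\gamma\ne0$. At $X=0$ the Newton polygon is the lower convex hull of the points
$$(1,0),\qquad(q,1),\qquad(r,0),\qquad(qr,r+1).$$
The integral roots form a subgroup $W$ of order $r$, which contains the root $z=1$ corresponding to $v$. The point $(q,1)$ lies below the segment from $(r,0)$ to $(qr,r+1)$ exactly when $q>r^2$.

If $q>r^2$, there are exactly $q-r$ roots of valuation $-1/(q-r)$, and they form one local orbit. Together with $W$ they make up a subgroup $W_2$ of order $q$. Now
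$$|W_2\cap\Phi W_2|\ge q/r\ge2r>|W\cup\Phi W|,$$
so $W_2\setminus W$ meets its image under $\Phi$. This contradicts Lemma \ref{orbits}(i).

So $q\le r^2$, and every root $z\notin W$ has valuation $-(r+1)/(r(q-1))$. The size of its local orbit is thus a multiple of $r$. The wild inertia group is the normal Sylow $2$-subgroup of the local Galois group of $\Lambda$, so the orbit of $z$ under it has at least $r$ elements. An element $h$ of the wild inertia group satisfies $\nu(hz+z)>\nu(z)$, and so $hz+z\in W$. The orbit of $z$ therefore contains $z+W$. By Lemma \ref{orbits}(ii) and (iii), with $W_1=W$, the group $W$ is stable under $G$.

Its elements are then integral at all places over $X=0$. By \eqref{Lam} with $\beta=0$, they are integral at all other places too, including those over $X=\infty$. Hence they are constants. A constant root of $\Lambda$ satisfies $\varepsilon(z^r+z)=\gamma(z^r+z^q)=0$. So $W=\gf_r\subset\gf_q$, and $j$ divides $i$. Since $i\le2j$ and $i\ne j$, we get $i=2j$.
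\end{proof}

\section{A Family of 8-term APN Functions}
We now decide which of the remaining functions \eqref{eight} are APN. No lower bound on $k$ in terms of $s$ and $t$ is needed for this. We begin with a standard lemma on irreducible maps.

\begin{lemma}\label{irr}
Let $A$ be irreducible and $\gcd(t,k)=1$. The only $K$-linear maps of trace zero that commute with $A$ are $0$ and $1$. The $K$-linear map $N=A^k$ has trace $1$ and determinant $1$, so that $N^2+N+1=0$.
\end{lemma}

\begin{proof}
Let $u$ commute with $A$. Its kernel is stable under $A$, so $u$ is zero or invertible. Its trace and determinant are fixed by $\lambda\mapsto\lambda^{2^t}$, so they lie in $\gf_2$. If $\trc u=0$, then $(u+\det u)^2=0$, and hence $u=\det u\in\gf_2$.

The map $N$ is invertible and commutes with $A$. If $N=1$, then $A$ has a nonzero fixed vector by Hilbert's Theorem 90. So $N\notin\gf_2$, and therefore $\trc N=\det N=1$.
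\end{proof}

\begin{theorem}\label{main}
Let $k\ge3$ and $0\le t<s$. The function $F$ in \eqref{eight} is APN in each of the following cases.
\begin{enumerate}
\item[(a)] $t=0$, $\tr(a_2)\ne0$, $\gcd(s,k)=1$, and $B$ is irreducible.
\item[(b)] $s=2t$, $\gcd(t,k)=1$, $A$ is irreducible, and $B=cA^2$ with $c\in K^*$.
\item[(c)] $s=3t$, $\gcd(t,k)=1$, $k$ is odd, $A$ is irreducible, and $B=cA^3$ with $c\in K^*$.
\item[(d)] $t\ge1$, and in suitable coordinates the components have the form \eqref{tform}, where $\{i,j\}=\{s,t\}$, $\gcd(j,k)=1$, $\alpha\ne0$, and $\alpha Y^{2^j+1}+\gamma Y+\varepsilon$ has no zero in $K$. In addition, either $i=2j$, or $\gamma=0$ and $i$ is even.
\end{enumerate}
If $t=0$ or $k\ge4s+2t+4$, then $F$ is APN in no other case.
\end{theorem}

\begin{proof}
Let $t=0$. The first equation of \eqref{sys} is $\tr(a_2)\,(v\wedge w)=0$, so $\tr(a_2)\ne0$ is necessary. In that case $w=\lambda v$ with $\lambda\in K$, and the second equation is $(\lambda^{2^s}+\lambda)(v\wedge Bv)=0$. So $F$ is APN exactly in case (a).

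Let $t\ge1$. By Theorems \ref{regular} and \ref{singular}, it is enough to determine the APN functions, for all $k\ge3$, among those having one of the shapes found there.

\medskip
\emph{The shapes of Theorem \ref{regular}.} If $\gcd(t,k)>1$, then $w=\lambda v$ solves \eqref{sys} for all $\lambda\in K\cap\gf_{2^t}$, and $F$ is not APN. So let $\gcd(t,k)=1$, and let $(v,w)$ be a zero of \eqref{sys} with $v\ne0$. Put
$$v_m=A^mv,\qquad w_m=A^mw,\qquad \omega_{lm}=v_l\wedge w_m+w_l\wedge v_m .$$
Then $\omega_{lm}=\omega_{ml}$, and $\omega_{lm}=0$ implies $\omega_{l+1,m+1}=0$. For a $K$-linear map $u$, let $u^*=u+\trc u$ be its adjugate, so that $ux\wedge y=x\wedge u^*y$. If $w_l=uv_l$, then
\begin{equation}\label{adj}
\omega_{lm}=v_l\wedge(w_m+u^*v_m).
\end{equation}

Suppose that $B=cA^2$. Then $\omega_{01}=\omega_{12}=\omega_{02}=0$. Define $u$ on the basis $v_0,v_1$ by $uv_0=w_0$ and $uv_1=w_1$. By \eqref{adj}, $\omega_{01}=(\trc u)\,v_0\wedge v_1$, so $\trc u=0$. Then $\omega_{02}=\omega_{12}=0$ gives $w_2=uv_2$. So $Au$ and $uA$ agree on $v_0$ and $v_1$, and $u$ commutes with $A$. By Lemma \ref{irr}, $w\in\{0,v\}$. This proves (b).

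Suppose that $B=cA^3$ and $k$ is odd. Then $\omega_{01}=\omega_{21}=\omega_{23}=\omega_{03}=0$. The vectors $v_0,v_2$ are independent. Otherwise the line $Kv$ would be stable under $A^2$, hence under $N=N^4=A^{4k}$, and hence under $A=NA^{1-k}$. Define $u$ by $uv_0=w_0$ and $uv_2=w_2$. By \eqref{adj}, $w_1=u^*v_1$ and $w_3=u^*v_3$. So $Au=u^*A$, and taking traces gives $\trc u\in\gf_2$. If $\trc u=1$, then $Au=(u+1)A$, and so $A^{3k}u=(u+1)A^{3k}$. This is impossible, since $A^{3k}=N^3=1$. Hence $\trc u=0$, the map $u$ commutes with $A$, and $w\in\{0,v\}$. This proves (c).

Suppose that $B=cA^3$ and $k$ is even. Take $\lambda\in\gf_4\setminus\gf_2$ and $u=\lambda+N$. As $t$ is odd, we have $Au=(u+1)A=u^*A$ and $A^3u=u^*A^3$. By \eqref{adj}, $(v,uv)$ is a zero of \eqref{sys} for every $v$. Since $u$ is not a scalar, some of these zeros are nontrivial, and $F$ is not APN.

\medskip
\emph{The shape of Theorem \ref{singular}.} Write $q=2^i$ and $r=2^j$. As in the proof of that theorem, the vectors $v=(1,0)$ and $v=(0,1)$ give only trivial zeros. By homogeneity, $F$ is APN if and only if $\Lambda(z)\ne0$ for all $X\in K^*$ and $z\in K\setminus\gf_2$, where $\Lambda$ is given by \eqref{Lam} with $\beta=0$. For such $z$, the element $\mu=z^r+z$ runs through the nonzero elements of absolute trace zero.

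If $i=2j$, then
$$\Lambda(z)=\mu\,(\alpha Y^{r+1}+\gamma Y+\varepsilon),\qquad Y=X\mu^{r-1}.$$
So $F$ is APN exactly when the polynomial in (d) has no zero.

If $\gamma=0$, then
$$\Lambda(z)=\mu\,(\alpha X^{r+1}\mu^{q-1}+\varepsilon).$$
For odd $k$ the map $X\mapsto X^{r+1}$ is bijective. So $F$ is not APN, and the polynomial in (d) has a zero. For even $k$, the image of this map is the set of cubes. If $i$ is even, then $\mu^{q-1}$ is a cube. So $F$ is APN exactly when $\varepsilon/\alpha$ is not a cube, which is the condition in (d). If $i$ is odd, then $\mu^{q-1}$ and $\mu$ lie in the same class modulo cubes. Every class contains a nonzero element of trace zero, because the absolute trace of $ax^3$ is a quadratic form in $k\ge3$ variables and so has a nontrivial zero. Hence $F$ is not APN.
\end{proof}

Case (a) is the family of Budaghyan and Carlet in the form given in \cite{carlet}, and it contains the functions of \cite{BTT}. Cases (b) and (c) are the families $\mathcal F_1$ and $\mathcal F_2$ of \cite{gol-bi}, as extended in \cite{CLV} and in \cite{zheng,cal}. Case (d) is the family of Taniguchi \cite{tan} when $i=2j$, and that of Zhou and Pott \cite{ZP} when $\gamma=0$.

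Bracken, Tan and Tan conjectured that their functions have the Fourier spectrum of the Gold functions. This is now known, and the classification extends it to every APN function in our range.

\begin{corollary}
Let $0\le t<s$, and let $t=0$ or $k\ge4s+2t+4$. If the function \eqref{eight} is APN, then its Fourier spectrum is $\{0,\pm2^k,\pm2^{k+1}\}$.
\end{corollary}

\begin{proof}
The APN functions of Carlet, Taniguchi and Zhou--Pott have this spectrum; see \cite{AKM}. This covers (a) and (d). In cases (b) and (c), the map $N$ of Lemma \ref{irr} commutes with $A$ and $B$ and has determinant $1$, so $F(Nv)=F(v)$. It has order three and fixes no nonzero vector, so each nonzero value of $F$ is taken at least three times. By \cite{KKK}, a quadratic APN function in even dimension with $F(0)=0$ and this property has the stated spectrum.
\end{proof}

The bound on $k$ enters only through Lemma \ref{weil}. For larger exponents the Hasse--Weil bound is too weak for our argument, and we leave these cases open.

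\begin{conjecture}
For all sufficiently large $k$ and all $s$ and $t$, every APN function \eqref{eight} is CCZ-equivalent to a Gold function, to a function listed in Theorem \ref{main}, or to a function of the family constructed in \cite{GK}.
\end{conjecture}

\section{Conclusions}
We have placed the five-term function of \cite{BTT} in the full class \eqref{eight} of biprojective functions, and have determined the APN functions of this class for $t=0$ and for $1\le t<s$ with $k\ge4s+2t+4$. They fall into five known families, and all have the Fourier spectrum of the Gold functions. Together with Result \ref{equal}, this classifies the biprojective APN functions with any fixed pair of positive exponents over all large fields. Any further infinite family of this form must therefore have an exponent $s$ or $t$ that grows linearly with $k$.

\begin{thebibliography}{99}

\bibitem{AKM} N. Anbar, T. Kalayc{\i} and W. Meidl, Determining the Walsh spectra of Taniguchi's and related APN-functions, arXiv:1904.12776.

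\bibitem{BGS} D. Bartoli, G. G. Grimaldi and P. St\u{a}nic\u{a}, On the classification of Dillon's APN hexanomials, arXiv:2511.01003.

\bibitem{bluher04} A. W. Bluher, On $x^{q+1}+ax+b$, \emph{Finite Fields Appl.} 10 (2004).

\bibitem{bluher13} A. W. Bluher, On existence of Budaghyan--Carlet APN hexanomials, \emph{Finite Fields Appl.} 24 (2013); arXiv:1208.2346.

\bibitem{BTT} C. Bracken, C. H. Tan and Y. Tan, On a class of quadratic polynomials with no zeros and its application to APN functions, \emph{Finite Fields Appl.} 25 (2014); arXiv:1110.3177.

\bibitem{BC} L. Budaghyan and C. Carlet, Classes of quadratic APN trinomials and hexanomials and related structures, \emph{IEEE Trans. Inform. Theory} 54 (2008).

\bibitem{cal} M. Calderini, Removing the condition $3\nmid m$ from bivariate APN families, arXiv:2612.15617.

\bibitem{CLV} M. Calderini, K. Li and I. Villa, Two new families of bivariate APN functions, arXiv:2204.07462.

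\bibitem{carlet} C. Carlet, Relating three nonlinearity parameters of vectorial functions and building APN functions from bent functions, \emph{Des. Codes Cryptogr.} 59 (2011).

\bibitem{CL} B. Chase and P. Lison\v{e}k, Kim-type APN functions are affine equivalent to Gold functions, arXiv:2009.05937.

\bibitem{quad} \emph{A complete classification of quadratic exceptional APN polynomials}, preprint, arXiv:2612.41108.

\bibitem{FGS} M. D. Fried, R. Guralnick and J. Saxl, Schur covers and Carlitz's conjecture, \emph{Israel J. Math.} 82 (1993).

\bibitem{gol-hex} F. G\"olo\u{g}lu, APN trinomials and hexanomials, arXiv:1411.2981.

\bibitem{gol-bi} F. G\"olo\u{g}lu, Biprojective almost perfect nonlinear functions, \emph{IEEE Trans. Inform. Theory} 68 (2022).

\bibitem{gol-qq} F. G\"olo\u{g}lu, Classification of $(q,q)$-biprojective APN functions, \emph{IEEE Trans. Inform. Theory} 69 (2023).

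\bibitem{GK} F. G\"olo\u{g}lu and L. K\"olsch, Equivalences of biprojective almost perfect nonlinear functions, arXiv:2111.04197.

\bibitem{GK-tri} F. G\"olo\u{g}lu and L. K\"olsch, Triprojective almost perfect nonlinear permutations and functions, arXiv:2605.17545.

\bibitem{HM} F. Hernando and G. McGuire, Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions, \emph{J. Algebra} 343 (2011).

\bibitem{KKK} L. K\"olsch, B. Kriepke and G. M. Kyureghyan, Image sets of perfectly nonlinear maps, \emph{Des. Codes Cryptogr.} 91 (2023).

\bibitem{serre} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem{stich} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.

\bibitem{tan} H. Taniguchi, On some quadratic APN functions, \emph{Des. Codes Cryptogr.} 87 (2019).

\bibitem{zheng} L. Zheng, H. Kan, Y. Li, J. Peng and D. Tang, Constructing new APN functions through relative trace functions, \emph{IEEE Trans. Inform. Theory} 68 (2022).

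\bibitem{ZP} Y. Zhou and A. Pott, A new family of semifields with 2 parameters, \emph{Adv. Math.} 234 (2013).

\end{thebibliography}

\end{document}
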